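\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Quadratic Gr\"obner bases for ample line bundles]{Quadratic Gr\"obner bases for all ample line bundles on toric varieties arising from root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the toric variety defined by the Weyl chambers of a root system of any type. We show that every ample line bundle on $V$ is projectively normal, and that the ideal of the resulting embedding has a quadratic Gr\"obner basis. In particular the section ring is Koszul. The same holds for the ring of sections of any finite collection of ample line bundles. Gashi and Schedler had obtained normality and quadratic generation for the ample line bundles that are special.
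\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Notation}
Let $\Phi$ be a reduced crystallographic root system, possibly reducible, which spans a Euclidean space $E$ with inner product $(\,,)$. Its root lattice is $Y$ and its Weyl group is $W$. For $\gamma\in\Phi$ put $\pr{x}{\gamma}=2(x,\gamma)/(\gamma,\gamma)$, and let $s_\gamma$ be the reflection in $\gamma$. Let $V$ be the smooth projective toric variety, over a field $\Bbbk$, with character lattice $Y$ and with the closed Weyl chambers as maximal cones.

For adjacent chambers $\sigma,\sigma'$, let $\alpha_{\sigma,\sigma'}$ be the root that is positive for $\sigma$ and negative for $\sigma'$. A \emph{$\Phi$-polytope} is the convex hull of points $\mu_\sigma\in E$, one for each chamber, such that
\[
\mu_\sigma-\mu_{\sigma'}=r_{\sigma,\sigma'}\,\alpha_{\sigma,\sigma'},\qquad r_{\sigma,\sigma'}\in\mathbb R_{\ge0},
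\]
whenever $\sigma,\sigma'$ are adjacent. We call the $r_{\sigma,\sigma'}$ its \emph{edge numbers}. A $\Phi$-polytope $P$ is \emph{ample} if all $\mu_\sigma$ lie in $Y$ and all edge numbers are positive; these are then integers. Put $\Lambda(P)=P\cap Y$.

Up to translation, ample polytopes correspond to ample line bundles $\cL$ on $V$, and $\Lambda(P)$ indexes a basis of $H^0(V,\cL)$ \cite{Ful}. An ample polytope is \emph{special} if, after translation by a weight, every $\mu_\sigma$ lies in its own chamber $\sigma$. This is the standing hypothesis of \cite{GS}. We do not assume it.

\subsection{Statement of main results}
The \emph{toric ideal} $I_P\subset\Bbbk[t_x:x\in\Lambda(P)]$ is spanned by the binomials $t_{x_1}\cdots t_{x_m}-t_{x'_1}\cdots t_{x'_m}$ with $\sum x_i=\sum x_i'$.

\begin{thm}\label{main}
Let $P$ be any ample polytope.
\begin{enumerate}
\item[(i)] For $m\ge1$, every element of $\Lambda(mP)$ is a sum of $m$ elements of $\Lambda(P)$.
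\item[(ii)] There is a total order $\prec$ on $\Lambda(P)$ such that the quadrics
\[
t_xt_z-t_{x-\gamma}t_{z+\gamma},\qquad \gamma\in\Phi,\quad x,\,z,\,x-\gamma,\,z+\gamma\in\Lambda(P),\quad x-\gamma\prec x\preceq z,
\]
form a Gr\"obner basis of $I_P$, for the graded reverse lexicographic order in which $t_x<t_z$ when $x\prec z$.
\end{enumerate}
\end{thm}

An algebra with a quadratic Gr\"obner basis is Koszul (see, e.g., \cite{BGT}). In geometric terms we therefore get the following.

\begin{cor}\label{toricmain}
Every ample line bundle $\cL$ on $V$ is projectively normal. The ring $\bigoplus_{m\ge0}H^0(V,\cL^m)$ is defined by a Gr\"obner basis of quadrics, and so is Koszul.
\end{cor}

\begin{rem}
For special $P$, Gashi and Schedler proved part (i) and the generation of $I_P$ by quadrics \cite[Theorems 1.1 and 1.4]{GS}, and they asked whether the ring is Koszul \cite[Question 1.8]{GS}. For an ample line bundle on an arbitrary smooth projective toric variety, projective normality is Oda's conjecture. Sturmfels conjectured that the ideal of such a projectively normal embedding is generated by quadrics, and asked whether it has a quadratic Gr\"obner basis (see \cite[Conjecture 13.19]{Stu} and the discussion there). Corollary \ref{toricmain} settles all of these for $V$.
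\end{rem}

\begin{rem}
Neither part of the theorem extends to nef line bundles, that is, to lattice polytopes with some edge numbers equal to zero. In type $B_3$, the tetrahedron with vertices $0$, $e_1+e_2$, $e_1+e_3$, $e_2+e_3$ violates (i) at the point $e_1+e_2+e_3$ of its double. In type $A_6$, the base polytope of the Fano matroid has no quadratic Gr\"obner basis for any term order \cite{BCLLM,DFMR}.
\end{rem}

Our initial ideals usually contain squares of variables. We have not been able to decide whether this can be avoided.

\begin{ques}
Does every ample polytope have a regular unimodular flag triangulation?
\end{ques}

\subsection{Strengthening Theorem \ref{main}}
We will prove a statement about several polytopes at once. Suppose that $P_1,\dots,P_m$ are ample and that each $\Lambda(P_i)$ carries a total order $\prec$.

\begin{defn}
Let $(x_1,\dots,x_m)\in\Lambda(P_1)\times\dots\times\Lambda(P_m)$. As in \cite{GS}, a \emph{root move} replaces two entries $x_i,x_j$ by $x_i-\gamma\in\Lambda(P_i)$ and $x_j+\gamma\in\Lambda(P_j)$, where $\gamma\in\Phi$. We call the move \emph{descending} if $i<j$ and $x_i-\gamma\prec x_i$. A tuple is \emph{reduced} if it admits no descending move.
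\end{defn}

A descending move lowers the tuple lexicographically. Hence any tuple can be brought to a reduced one with the same sum.

\begin{thm}\label{mains}
One can choose a total order on $\Lambda(P)$, for each ample polytope $P$, so that the following holds. If $P_1,\dots,P_m$ are ample, then every $x\in\Lambda(P_1+\dots+P_m)$ is the sum of exactly one reduced tuple in $\Lambda(P_1)\times\dots\times\Lambda(P_m)$.
\end{thm}

In particular, tuples with sum $x$ exist, and any two of them are connected by root moves. For special polytopes this consequence is \cite[Theorem 1.12]{GS}. The uniqueness of the reduced tuple is what gives Gr\"obner bases.

\begin{cor}\label{cayley}
Let $P_1,\dots,P_r$ be ample polytopes, with line bundles $\cL_1,\dots,\cL_r$. The Cayley sum $P_1*\dots*P_r$ is normal, and its toric ideal has a quadratic Gr\"obner basis. Thus
\[
\bigoplus_{m\ge0}H^0\bigl(V,\Sym^m(\cL_1\oplus\dots\oplus\cL_r)\bigr)
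\]
is generated in degree one and is Koszul.
\end{cor}

\begin{proof}
The displayed ring has a monomial basis indexed by the pairs $(a,x)$ with $a\in\mathbb Z_{\ge0}^r$ and $x\in\Lambda(\sum a_iP_i)$. These are the lattice points of the cone over the Cayley sum. By Theorem \ref{mains}, the ring is a quotient of the polynomial ring in variables $t_{i,x}$, $x\in\Lambda(P_i)$. Order the variables first by $i$ and then by $\prec$, and use the graded reverse lexicographic order. Consider the relations
\[
t_{i,x}t_{j,z}-t_{i,x-\gamma}t_{j,z+\gamma},\qquad \gamma\in\Phi,\quad t_{i,x-\gamma}<t_{i,x}\le t_{j,z}.
\]
The leading term of each is its first term. If a monomial is divisible by none of these leading terms, then its variables, listed in increasing order, form a reduced tuple. By Theorem \ref{mains}, distinct such monomials map to distinct basis elements. So the relations form a Gr\"obner basis.
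\end{proof}

The case $r=1$ of this argument proves Theorem \ref{main}.

\subsection{Related results}
Payne \cite{Pay} proved normality and the Koszul property for polytopes whose facet normals are roots of classical type. Here it is the edges that are parallel to roots, and among irreducible root systems his method of diagonal splitting applies to $V$ only in types $A_1,A_2,A_3,B_2$ \cite[\S6]{GS}. In rank two, quadratic Gr\"obner bases exist by the theorem of Bruns, Gubeladze and Trung on lattice polygons \cite{BGT}.

More is known in type $A$, where $\Phi$-polytopes are generalized permutohedra. The integral ones are normal (see \cite{How}), and Backman and Liu \cite{BL} showed that they have regular unimodular triangulations. Conca \cite{Con} proved the Koszul property for Minkowski sums of coordinate simplices. Backman and Santos \cite{BS} recently found squarefree quadratic initial ideals for unimodular zonotopes, which include the standard permutohedron. For smooth polytopes of a different kind, the combinatorial products of simplices, see \cite{CLL}.

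Two ideas below come from \cite{GS}: root moves, and the use of convexity along a root string, as in \cite[Proposition 2.4]{GS}. The proof of Lemma \ref{local} adapts their numbers game argument, which extends a lemma of Stembridge \cite{Ste}. Our ``good orders'' are in the spirit of the local optimality criteria of discrete convex analysis \cite{Mur}, which Iwamasa \cite{Iwa} has developed for classical root systems. We use no results from these works in the proof of Theorem \ref{mains}.

\subsection{Organization of the paper}
Elementary facts on $\Phi$-polytopes are collected in \S\ref{s:polytopes}. The orders $\prec$ are constructed in \S\ref{s:orders}, and Theorem \ref{mains} is proved in \S\ref{s:proof}. Three lemmas are stated where they are needed and proved in \S\ref{s:lemmas}.

\section{Polytopes with edges parallel to roots}\label{s:polytopes}

\subsection{Coordinates in a chamber}
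Once a chamber $\sigma$ is fixed, we write $\alpha_i$ $(i\in I)$ for its simple roots, $s_i$ for the simple reflections, $\omega_i$ for the basis of $E$ dual to the $\alpha_i$, and $\rho$ for half the sum of the positive roots. The vectors $\omega_i$, for all chambers, are called \emph{rays}. The coefficient of $\alpha_i$ in $x$ is denoted by $x[i]=(x,\omega_i)$, and $x\le x'$ means that $x[i]\le x'[i]$ for all $i$. \emph{Dominant} means lying in $\sigma$.

We write $j\sim k$ if $j$ and $k$ are neighbors in the Dynkin diagram, and then put $a_{jk}=-\pr{\alpha_j}{\alpha_k}\ge1$. Thus
\begin{equation}\label{cartan}
\pr{x}{\alpha_k}=2x[k]-\sum_{j\sim k}a_{jk}\,x[j].
\end{equation}
We also put $\omega_k'=s_k\omega_k=-\omega_k+\sum_{j\sim k}a_{jk}\omega_j$. The support of a root is connected, and \eqref{cartan} shows that for a root $\gamma$,
\begin{equation}\label{obtuse}
\gamma[k]=0\text{ and }\gamma[j]>0\text{ for some }j\sim k\quad\Longrightarrow\quad(\gamma,\alpha_k)<0.
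\end{equation}
A root is \emph{short} if it has minimal length in its irreducible component, and \emph{long} otherwise.

\begin{lemma}\label{max}
Let $J\subseteq I$ and $z\in E$. Suppose that $\pr{z}{\alpha_j}\ge0$ for all $j\in J$, and that $z[i]\ge0$ for every $i\notin J$ with a neighbor in $J$. Then $z[j]\ge0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Put $z^-=\sum_{j\in J}\max(-z[j],0)\alpha_j$, so that $(z,z^-)\ge0$. The coordinates of $z+z^-$ vanish on the support of $z^-$ and are nonnegative at its neighbors. By \eqref{cartan}, $(z+z^-,z^-)\le0$. Hence $z^-=0$.
\end{proof}

\subsection{Faces and nearest points}
We use the following standard facts about a $\Phi$-polytope $R$ (see \cite[\S12]{Kot} and \cite{ACEP}). Its support function is given by $h_R(\varphi)=(\mu_\sigma,\varphi)$ for $\varphi\in\sigma$. The face $R^\varphi$ on which $(\,\cdot\,,\varphi)$ is maximal is the convex hull of the $\mu_\sigma$ with $\varphi\in\sigma$. It is a translate of a $\Phi_\varphi$-polytope, where $\Phi_\varphi=\Phi\cap\varphi^\perp$, and its edge numbers are among those of $R$. The root lattice of $\Phi_\varphi$ is the intersection of $Y$ with the span of $\Phi_\varphi$.

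Define the \emph{slack} $\slk_R(x,\varphi)=h_R(\varphi)-(x,\varphi)$, and call $x\in R$ \emph{tight} at $\varphi$ if it vanishes. Thus $\slk_R(x,\omega_i)=(\mu_\sigma-x)[i]$. Slacks and edge numbers are additive in Minkowski sums.

Let $Z$ be the convex hull of $W\rho$. All its edge numbers are $1$. So a $\Phi$-polytope whose edge numbers are all at least $\lambda>0$ has the form $N+\lambda Z$ for a $\Phi$-polytope $N$. Every $p\in\lambda Z$ satisfies $p\le\lambda\rho$, and the converse holds for dominant $p$. Since $Z$ is convex and $W$-invariant,
\begin{gather}
p\in\lambda Z,\quad\gamma\in\Phi,\quad 0\le t\le\pr{p}{\gamma}\quad\Longrightarrow\quad p-t\gamma\in\lambda Z,\label{string}\\
\slk_{\lambda Z}(p,\omega_k')=\slk_{\lambda Z}(p,\omega_k)+\pr{p}{\alpha_k}.\label{opposite}
\end{gather}

\begin{lemma}\label{nearest}
Let $N$ be a $\Phi$-polytope, let $n$ be its nearest point to $y\in E$, and put $p=y-n$. Fix a chamber for which $p$ is dominant. Then $n$ is tight at $\omega_i$ whenever $\pr{p}{\alpha_i}>0$. If $y\in N+\lambda Z$, then $p\in\lambda Z$.
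\end{lemma}

\begin{proof}
The point $n$ is tight at $p$, so $0=\slk_N(n,p)=\sum_i(p,\alpha_i)\slk_N(n,\omega_i)$. This proves the first statement. Let $y\in N+\lambda Z$ and $z=\lambda\rho-p$. If $\pr{p}{\alpha_i}>0$, then $z[i]=\slk_{N+\lambda Z}(y,\omega_i)\ge0$. For the other $i$ we have $\pr{z}{\alpha_i}=\lambda$. Lemma \ref{max} gives $z\ge0$.
\end{proof}

\begin{lemma}\label{slide}
Let $R$ be a $\Phi$-polytope, and fix a chamber $\sigma$ and $k\in I$. If $x\in R$ is tight at $\omega_j$ for all $j\sim k$, then $x+t\alpha_k\in R$ whenever $-\slk_R(x,\omega_k')\le t\le\slk_R(x,\omega_k)$.
\end{lemma}

\begin{proof}
Let $W'$ be generated by the $s_i$ such that $i$ is neither $k$ nor a neighbor of $k$. The face on which all $\omega_j$, $j\sim k$, are tight is the convex hull of the points $\mu_{w\sigma}$ and $\mu_{ws_k\sigma}$, $w\in W'$. Every $w\in W'$ fixes $\alpha_k$, $\omega_k$ and these $\omega_j$. Therefore $\mu_{w\sigma}-\mu_{ws_k\sigma}=r\alpha_k$, where
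\[
r=h_R(\omega_k)+h_R(\omega_k')-\sum_{j\sim k}a_{jk}h_R(\omega_j)
\]
does not depend on $w$. The face is thus $F-[0,r]\alpha_k$, where $F$ is the convex hull of the $\mu_{w\sigma}$. A point of $F-t\alpha_k$ has slack $t$ at $\omega_k$ and slack $r-t$ at $\omega_k'$, and the lemma follows.
\end{proof}

From now on we put
\[
\kappa=\tfrac34 .
\]

\begin{lemma}\label{kappa}
Let $p\in\kappa Z$ be dominant and tight at $\omega_k$.
\begin{enumerate}
\item[(i)] If $\gamma\ne\alpha_k$ is a root with $\gamma[k]>0$, then $\pr{p}{\gamma}>1$.
\item[(ii)] If $\pr{p}{\alpha_k}\le1$, then $\pr{p}{\alpha_j}>0$ and $\slk_{\kappa Z}(p,\omega_j)\le\frac14$ for all $j\sim k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $z=\kappa\rho-p$ satisfies $z\ge0$ and $z[k]=0$. For $j\sim k$, \eqref{cartan} gives
\[
\pr{p}{\alpha_k}\ge\kappa+z[j],\qquad \pr{p}{\alpha_j}\ge\kappa-2z[j].
\]
This implies (ii). In (i), the support of $\gamma$ contains $k$ and some $j\sim k$. As $p$ is dominant,
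$\pr{p}{\gamma}\ge\pr{p}{\alpha_k}+\frac12\pr{p}{\alpha_j}\ge\frac32\kappa>1$.
\end{proof}

\section{Good orders}\label{s:orders}

\subsection{Descents}
A finite list of roots $\gamma_1,\dots,\gamma_\ell$, with repetitions allowed, is \emph{acute} if $(\gamma_a,\gamma_b)\ge0$ for all $a,b$.

\begin{defn}
Let $\prec$ be a total order on a finite set $S\subset Y$. A \emph{descent} of $y\in S$ is a vector $\delta$ such that $y-\delta\in S$ and $y-\delta\prec y$. The order is \emph{good} if, whenever the sum of an acute list is a descent of an element $y$, some term of the list is a descent of $y$.
\end{defn}

Fix a chamber and $D\in Y$ with $D\ge0$. We call a root $\gamma$ \emph{$D$-irreducible} if $\gamma\le D$ and $\gamma$ is not the sum of an acute pair of roots $\gamma_1,\gamma_2\le D$. If a root is the sum of an acute pair, then comparing lengths shows that it is long and that both terms are short. So all short roots $\gamma\le D$ are $D$-irreducible.

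\begin{lemma}\label{acute}
Let $\delta\in Y$ satisfy $\delta\le D$.
\begin{enumerate}
\item[(i)] The vector $\delta$ is the sum of an acute list of roots $\gamma_a\le D$.
\item[(ii)] If $\delta$ is a descent of $y$ in a good order, then so is some $D$-irreducible root.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta^+-\delta^-$, where $\delta^\pm\ge0$ have disjoint supports. Then $\delta^+\le D$. Express each of $\delta^\pm$ as a sum of as few positive roots as possible. Both lists are acute, because two positive roots with negative inner product add up to a root. Positive roots with disjoint supports have nonpositive inner product. So the first list, together with the negative of the second, proves (i).

For (ii), some term of this list is a descent. If that term is not $D$-irreducible, it is the sum of an acute pair of short roots $\le D$, and one of those is a descent.
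\end{proof}

\begin{lemma}\label{distance}
Let $B\subset E$ be compact, convex and $W$-invariant. Suppose that the points of $(v+B)\cap Y$ have distinct distances to $v$. Then ordering them by this distance gives a good order.
\end{lemma}

\begin{proof}
If the sum $\delta$ of an acute list $(\gamma_a)$ is a descent of $y$, then $2(y-v,\delta)>|\delta|^2\ge\sum|\gamma_a|^2$. Hence $\pr{y-v}{\gamma_a}>1$ for some $a$. The point $y-v-\gamma_a$ then lies strictly between $y-v$ and its reflection in $\gamma_a$. So it belongs to $B$ and is shorter than $y-v$.
\end{proof}

\subsection{Polytopes with edge numbers at least $\kappa$}
In the next proposition the vertices need not be lattice points. This freedom is needed for the induction.

\begin{prop}\label{real}
If all edge numbers of the $\Phi$-polytope $R$ are at least $\kappa$, then $R\cap Y$ has a good order.
\end{prop}

The proof depends on the following lemma, proved in \S\ref{ss:facet}.

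\begin{lemma}\label{facet}
Let $R$ be as in the proposition, let $\omega$ be a ray, and let $y\in R^\omega$. Let $(\gamma_a)$ be an acute list, not contained in $\omega^\perp$, whose sum $\delta$ satisfies $y-\delta\in R$. Then $(\gamma_a,\omega)>0$ and $y-\gamma_a\in R$ for some $a$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{real}]
We use induction on the rank, the case of rank zero being trivial. Put $S=R\cap Y$. Replacing $R$ by $R+\varepsilon Z$ for small $\varepsilon>0$ does not change $S$. So we may assume that $S$ lies in the interior of $R$, and that $R=N+\kappa Z$ with $N$ of full dimension. For $v$ in the interior of $N$ and $0\le t\le1$, put
\[
R_t=(1-t)v+tN+\kappa Z .
\]
These $\Phi$-polytopes increase with $t$, have edge numbers at least $\kappa$, and satisfy
\[
\slk_{R_t}(y,\omega)=\slk_R(y,\omega)-(1-t)\slk_N(v,\omega).
\]
Choose $v$ so that the points of $S$ have distinct distances to $v$, and so that
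\[
\frac{\slk_R(y,\omega)}{\slk_N(v,\omega)}\ne\frac{\slk_R(y',\eta)}{\slk_N(v,\eta)}
\quad\text{for all $y,y'\in S$ and all rays $\omega\ne\eta$}.
\]
This excludes only finitely many hyperplanes, since the numerators are positive and distinct rays are not positive multiples of each other.

Let $t(y)$ be the least $t\in[0,1]$ with $y\in R_t$, and put $S_t=\{y\in S:t(y)=t\}$. If $t>0$ and $S_t$ is nonempty, then the choice of $v$ gives $S_t=R_t^\omega\cap Y$ for a single ray $\omega$. By induction, this set has an order that is good for $\Phi_\omega$. Order $S_0=(v+\kappa Z)\cap Y$ as in Lemma \ref{distance}. Finally, order $S$ first by $t(y)$ and then by these orders.

Suppose that the sum $\delta$ of an acute list $(\gamma_a)$ is a descent of $y\in S_t$. Then $y-\delta\in R_t$. If $t=0$, Lemma \ref{distance} applies. If $t>0$ and all $\gamma_a$ lie in $\Phi_\omega$, then $y-\delta\in S_t$, and we use the good order on $S_t$. In the remaining case, Lemma \ref{facet} gives $y-\gamma_a\in R_t\setminus R_t^\omega$ for some $a$. Then $t(y-\gamma_a)<t$, so $\gamma_a$ is a descent.
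\end{proof}

\subsection{The order on an ample polytope}\label{ss:order}
Let $P$ be ample. Write $P=N+Z$, and put $P^\circ=N+\kappa Z$. For $y\in E$, let $u(y)$ be $y$ minus its nearest point in $P^\circ$. Thus $u(y)=u$ if and only if $y\in u+(P^\circ)^u$.

Given $y\in\Lambda(P)$, let $n$ be its nearest point in $N$, and put $p=y-n$. A chamber $\sigma$ is \emph{adapted} to $y$ if it contains $p$. Fix such a chamber, let $\mu_\sigma$ be the corresponding vertex of $P$, and put
\begin{equation}\label{data}
\begin{gathered}
d=\mu_\sigma-y,\qquad c=\rho-p,\qquad u=u(y),\qquad b=\tfrac14\rho-u,\\
K=\{k\in I:\pr{u}{\alpha_k}>0\}.
\end{gathered}
\end{equation}
Note that $d$ has integer coordinates. Let $p_0$ be the nearest point to $p$ in $\kappa Z$.

\begin{lemma}\label{datalem}
With this notation:
\begin{enumerate}
\item[(i)] $p\in Z$ and $0\le c\le d$, and $c[i]=d[i]$ whenever $\pr{p}{\alpha_i}>0$.
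\item[(ii)] $p=p_0+u$, and both $p_0$ and $u$ are dominant. For $k\in K$, the points $n\in N$ and $p_0\in\kappa Z$ are tight at $\omega_k$.
\item[(iii)] $0\le b\le d$. Moreover $b[k]=d[k]$ for $k\in K$, and $\pr{b}{\alpha_j}=\frac14$ for $j\notin K$.
\item[(iv)] $u+(P^\circ)^u\subseteq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{nearest}, since $(d-c)[i]=\slk_N(n,\omega_i)$.

For (ii), the nearest point to $s_ip$ in $\kappa Z$ is $s_ip_0$. Nearest points satisfy $(p-s_ip,\,p_0-s_ip_0)\ge|p_0-s_ip_0|^2$, which says that $\pr{p_0}{\alpha_i}$ lies between $0$ and $\pr{p}{\alpha_i}$. So $p_0$ and $p-p_0$ are dominant. If $\pr{p-p_0}{\alpha_k}>0$, then Lemma \ref{nearest}, applied to $\kappa Z$ and to $N$, shows that $p_0$ and $n$ are tight at $\omega_k$. Hence $n+p_0\in P^\circ$ is tight at $p-p_0$, and $u=p-p_0$.

For (iii), we have $c-b=\kappa\rho-p_0\ge0$, with equality in the coordinates $k\in K$. So $b\le d$, and $b[k]=c[k]=d[k]\ge0$ for $k\in K$. The formula for $j\notin K$ is clear, and Lemma \ref{max} gives $b\ge0$.

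For (iv), the set $u+(\kappa Z)^u$ is the convex hull of some $W$-conjugates of $u+\kappa\rho=\rho-b$. This vector is dominant and $\le\rho$, so it lies in $Z$.
\end{proof}

By (iv), every nonempty fiber of the map $y\mapsto u(y)$ on $\Lambda(P)$ consists of all lattice points of $u+(P^\circ)^u$. Proposition \ref{real} gives it an order that is good for $\Phi_u$. Choose a linear function $\xi$ on $E$ that separates the finitely many vectors $u(y)$, $y\in\Lambda(P)$.

\begin{defn}\label{order}
We order $\Lambda(P)$ first by $|u(y)|$, then by $\xi(u(y))$, and then by the chosen orders on the fibers. This is the order $\prec$ of Theorems \ref{main} and \ref{mains}.
\end{defn}

Return to the point $y$ and its data \eqref{data}. A root $\gamma$ satisfies $(\gamma,u)>0$ exactly when $\gamma[k]>0$ for some $k\in K$. For such a root,
\begin{equation}\label{closer}
0<t<\pr{p}{\gamma}\quad\Longrightarrow\quad \operatorname{dist}(p-t\gamma,\kappa Z)<|u|.
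\end{equation}
Indeed, $p-t\gamma=(1-\theta)p+\theta s_\gamma p$ with $0<\theta<1$, so the distance is at most $|(1-\theta)u+\theta s_\gamma u|$. Call $k$ \emph{critical} if $k\in K$ and $\pr{p}{\alpha_k}\le1$.

\begin{lemma}\label{critical}
\begin{enumerate}
\item[(i)] Every root $\gamma$ with $(\gamma,u)>0$ is a descent of $y$, except possibly when $\gamma=\alpha_k$ with $k$ critical.
\item[(ii)] If $k$ is critical, then $n$ is tight at $\omega_j$ for all $j\sim k$, and $\pr{p}{\alpha_k}=1$ and $\pr{d}{\alpha_k}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the exceptions in (i), we have $\pr{p}{\gamma}>1$, by Lemma \ref{kappa}(i) applied to $p_0$. Then $y-\gamma=n+(p-\gamma)$ lies in $P$ by \eqref{string}, and $|u(y-\gamma)|<|u|$ by \eqref{closer}.

If $k$ is critical, Lemma \ref{kappa}(ii) gives $\pr{p}{\alpha_j}\ge\pr{p_0}{\alpha_j}>0$ for $j\sim k$. So $n$ is tight at these $\omega_j$, and $c$ agrees with $d$ at $k$ and at its neighbors. Thus $\pr{p}{\alpha_k}=1-\pr{d}{\alpha_k}$ is an integer. It lies in $(0,1]$, so it equals $1$.
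\end{proof}

\begin{prop}\label{good}
The order $\prec$ on $\Lambda(P)$ is good.
\end{prop}

\begin{proof}
Suppose that the sum $\delta$ of an acute list $(\gamma_a)$ is a descent of $y$, but that no $\gamma_a$ is a descent. Let $C$ be the set of critical $k$ for which $\alpha_k$ occurs in the list. These $\alpha_k$ are pairwise orthogonal, since the list is acute. By Lemma \ref{critical}(i), all other terms satisfy $(\gamma_a,u)\le0$.

Let $k\in C$. Then $y-\alpha_k=n+s_kp\in P$. We claim that $n$ is tight at $\omega_k'$. If not, Lemmas \ref{critical}(ii) and \ref{slide} give $n-t\alpha_k\in N$ for some $0<t<1$. Writing
\[
y-\alpha_k=(n-t\alpha_k)+\bigl(p-(1-t)\alpha_k\bigr),
\]
we see from \eqref{closer} that $\alpha_k$ is a descent, contrary to assumption.

For $C'\subseteq C$, put $w=\prod_{k\in C'}s_k$. By the claim, $n$ is tight at $w\omega_i$ for all $i\in K$, and hence at $wu$. Also $wp_0\in\kappa Z$ is tight at $wu$. Since $y-\sum_{k\in C'}\alpha_k=n+wp_0+wu$, it follows that
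\begin{equation}\label{reflect}
u\Bigl(y-\sum_{k\in C'}\alpha_k\Bigr)=wu=u-\sum_{k\in C'}\pr{u}{\alpha_k}\alpha_k .
\end{equation}

Put $\tilde y=y-\sum_{k\in C}\alpha_k$ and $\tilde u=u(\tilde y)$. Then $y-\delta=\tilde y-\delta'$, where $\delta'$ is the sum of the list with one copy of each $\alpha_k$, $k\in C$, removed. Every term satisfies $(\gamma_a,\tilde u)\le0$. For $\gamma_a=\alpha_k$ with $k\in C$, this holds because $(\alpha_k,\tilde u)=-(\alpha_k,u)$. For the other terms it follows from \eqref{reflect} and acuteness. Let $u'=u(y-\delta)$. Since $y-\delta-u'\in P^\circ$ and $\tilde y-\tilde u\in(P^\circ)^{\tilde u}$,
\[
(u',\tilde u)\ge(y-\delta,\tilde u)-h_{P^\circ}(\tilde u)=|\tilde u|^2-(\delta',\tilde u)\ge|\tilde u|^2 .
\]
But $|u'|\le|u|=|\tilde u|$, because $\delta$ is a descent. Hence $u'=\tilde u$ and $(\delta',\tilde u)=0$.

If $C$ is nonempty, then $u'\ne u$, and so $\xi(\tilde u)<\xi(u)$. By \eqref{reflect}, $\xi(\alpha_k)>0$ for some $k\in C$. Using \eqref{reflect} with $C'=\{k\}$, we find that $\alpha_k$ is a descent. If $C$ is empty, then $u'=u$ and all $\gamma_a$ lie in $\Phi_u$. Some $\gamma_a$ is then a descent, because the order on the fiber is good. Both cases contradict the assumption.
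\end{proof}

\section{Proof of Theorem \ref{mains}}\label{s:proof}

\subsection{Outline of the proof}
Suppose that the first entry of a tuple can be lowered by a vector $\delta$ without changing the sum. Then $\delta$ can be added to $x_2+\dots+x_m$ inside $P_2+\dots+P_m$. Since the order is good, we may replace $\delta$ by a root. The main point is that, when $(x_2,\dots,x_m)$ is reduced, a suitable such root can be added to a \emph{single} entry $x_j$. We prove this first for two entries and then by induction.

The constant $\kappa$ has to satisfy two opposing conditions. Lemma \ref{kappa}, and with it the construction of good orders, uses $\kappa>\frac23$. Lemma \ref{margin} below needs enough room between $P^\circ$ and the boundary of $P$, and its proof uses $\kappa<\frac45$.

\subsection{Adding a root to a lattice point}
Let $P$ be ample and $y\in\Lambda(P)$. Fix a chamber adapted to $y$, and use the notation \eqref{data}. The first lemma says that, for irreducible roots, it suffices to check the inequalities of $P$ that belong to this one chamber. The second says that among these only the ones indexed by $K$ matter. They are proved in \S\ref{ss:local} and \S\ref{ss:margin}.

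\begin{lemma}\label{local}
If $\gamma$ is a $d$-irreducible root, then $y+\gamma\in P$.
\end{lemma}

\begin{lemma}\label{margin}
Let $\gamma$ be a positive root that is not the sum of an acute pair of positive roots. If $\gamma[k]\le d[k]$ for all $k\in K$, then $\gamma\le d$.
\end{lemma}

\subsection{Two polytopes}

\begin{prop}\label{two}
Let $P$ and $Q$ be ample, $y\in\Lambda(P)$ and $q\in\Lambda(Q)$. Assume that $q+\beta\notin Q$ for every root $\beta$ that is a descent of $y$. Fix a chamber $\sigma$ adapted to $y$, let $\mu_\sigma$ and $\nu_\sigma$ be the corresponding vertices of $P$ and $Q$, and put $D=\mu_\sigma+\nu_\sigma-y-q$. Then every $D$-irreducible root $\gamma$ satisfies $y+\gamma\in P$ or $q+\gamma\in Q$.
\end{prop}

\begin{proof}
Use the notation \eqref{data} for $y$, and put $e=\nu_\sigma-q\ge0$, so that $D=d+e$. We first show that
\begin{equation}\label{tight}
\text{if $k\in K$ and $e[k]>0$, then $k$ is critical and $e[j]=0$ for all $j\sim k$.}
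\end{equation}
Work for the moment in a chamber $\tau$ adapted to $q\in\Lambda(Q)$, and put $d'=\nu_\tau-q$. By Lemma \ref{local} and the hypothesis, no $d'$-irreducible root is a descent of $y$. By Proposition \ref{good} and Lemma \ref{acute}(ii), no vector $\le d'$ is a descent of $y$. Now $e\le d'$, because $q+e\in Q$. So Lemma \ref{acute}(i) writes $e$ as the sum of an acute list $(\beta_a)$ in which no term is a descent of $y$.

Return to the chamber $\sigma$, and suppose that $k\in K$ and $e[k]>0$. Some term has $\beta_a[k]>0$. By Lemma \ref{critical}(i), every such term equals $\alpha_k$, and $k$ is critical. Let $j\sim k$. A term with $\beta_a[j]>0$ would be a positive root different from $\alpha_k$, and so would have $\beta_a[k]=0$. By \eqref{obtuse}, this contradicts acuteness. Thus $e[j]\le0$, which proves \eqref{tight}.

Let $\gamma$ be $D$-irreducible. Suppose first that $\gamma[k]\le d[k]$ for all $k\in K$. Then $\gamma\le d$. This is clear if $\gamma$ is negative, and it follows from Lemma \ref{margin} if $\gamma$ is positive, since positive summands of $\gamma$ are $\le D$. As $d\le D$, the root $\gamma$ is $d$-irreducible, and $y+\gamma\in P$ by Lemma \ref{local}.

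Suppose instead that $\gamma[k]>d[k]$ for some $k\in K$. Then $e[k]\ge1$. By \eqref{tight}, $k$ is critical and $\gamma[j]\le d[j]$ for $j\sim k$. From \eqref{cartan} and Lemma \ref{critical}(ii) we get
\[
\pr{\gamma}{\alpha_k}\ge2+\pr{d}{\alpha_k}=2 .
\]
If $\gamma\ne\alpha_k$, then $\alpha_k,\gamma-\alpha_k$ is an acute pair of roots $\le D$, which is impossible. So $\gamma=\alpha_k$, and $q+\gamma\in Q$ by \eqref{tight} and Lemma \ref{slide}.
\end{proof}

\subsection{Any number of polytopes}

\begin{prop}\label{many}
Let $P_1,\dots,P_m$ be ample, and let $(x_1,\dots,x_m)$ be a reduced tuple with sum $x$. Let $y$ be an element of any finite subset of $Y$ with a good order. If $y$ has a descent $\delta$ with $x+\delta\in P_1+\dots+P_m$, then $y$ has a descent $\gamma\in\Phi$ with $x_j+\gamma\in P_j$ for some $j$.
\end{prop}

\begin{proof}
Fix a chamber adapted to $x_1$, and let $D$ be the corresponding vertex of $P_1+\dots+P_m$ minus $x$. Then $\delta\le D$. By Lemma \ref{acute}(ii), some $D$-irreducible root $\gamma$ is a descent of $y$. If $m=1$, Lemma \ref{local} finishes the proof.

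For $m>1$ we use induction. Put $Q=P_2+\dots+P_m$ and $q=x_2+\dots+x_m$. If $x_1$ had a descent $\beta$ with $q+\beta\in Q$, then the induction hypothesis, with $x_1\in\Lambda(P_1)$ in the role of $y$, would give a descending move on $(x_1,\dots,x_m)$. So there is no such $\beta$, and Proposition \ref{two} applies to $x_1$ and $q$. It gives $x_1+\gamma\in P_1$ or $q+\gamma\in Q$. In the first case we are done. In the second, apply the induction hypothesis to $(x_2,\dots,x_m)$ and the descent $\gamma$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
For uniqueness, let $(x_i)$ and $(x_i')$ be reduced tuples with the same sum, where $m\ge2$. Suppose that $x_1'\prec x_1$. Then $\delta=x_1-x_1'$ is a descent of $x_1$, and $x_2+\dots+x_m+\delta\in P_2+\dots+P_m$. Proposition \ref{many} yields a descending move on $(x_i)$, a contradiction. By symmetry $x_1=x_1'$, and uniqueness follows by induction on $m$.

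For existence, put $\Sigma=\Lambda(P_1)+\dots+\Lambda(P_m)$. Every element of $\Sigma$ is the sum of a reduced tuple, so we must show that each $x^*\in\Lambda(P_1+\dots+P_m)$ lies in $\Sigma$. Apply Lemma \ref{distance} to a large ball, with $v$ generic and close to $0$. This gives a good order, with least element $0$, on a set containing $x^*-\Sigma$. Choose $x\in\Sigma$ so that $y=x^*-x$ is least in this order. If $y\ne0$, then $\delta=y$ is a descent of $y$, and $x+\delta=x^*$. By Proposition \ref{many}, there is a descent $\gamma$ of $y$ with $x+\gamma\in\Sigma$. This contradicts the choice of $x$. Hence $x^*=x\in\Sigma$.
\end{proof}

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma \ref{facet}}\label{ss:facet}
Write $R=N+\kappa Z$, let $n$ be the nearest point to $y$ in $N$, and put $p=y-n$. By Lemma \ref{nearest}, $p\in\kappa Z$, and so both $n$ and $p$ are tight at $\omega$. Choose a chamber in which $\omega=\omega_k$ and $\pr{p}{\alpha_i}\ge0$ for all $i\ne k$. The vector $\kappa\rho-p$ is $\ge0$ and has $k$-th coordinate zero, so $\pr{p}{\alpha_k}\ge\kappa$ by \eqref{cartan}. Thus $p$ is dominant.

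Since $y-\delta\in R$, we have $\delta[k]\ge0$. The list is not contained in $\omega^\perp$, so some term has $\gamma_a[k]>0$. If such a term satisfies $\pr{p}{\gamma_a}\ge1$, then $y-\gamma_a\in R$ by \eqref{string}. Otherwise Lemma \ref{kappa}(i) shows that all such terms equal $\alpha_k$, and $\pr{p}{\alpha_k}<1$. We prove that $y-\alpha_k\in R$ in this case.

Let $j\sim k$. By Lemmas \ref{kappa}(ii) and \ref{nearest}, $n$ is tight at $\omega_j$ and $\slk_R(y,\omega_j)\le\frac14$. As $y-\delta\in R$ and $\delta[j]$ is an integer, $\delta[j]\ge0$. On the other hand, no term has $\gamma_a[j]>0$: such a term would have $\gamma_a[k]=0$, and \eqref{obtuse} would contradict acuteness. Hence $\gamma_a[j]=0$ for all $a$ and all $j\sim k$.

Supports of roots are connected, so every term with $\gamma_a[k]\ne0$ is $\pm\alpha_k$, and acuteness excludes $-\alpha_k$. Therefore $(\delta,\omega_k')=-\delta[k]\le-1$. Using $y-\delta\in R$ again, together with \eqref{opposite}, we obtain
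\[
1\le\slk_R(y,\omega_k')=\slk_N(n,\omega_k')+\pr{p}{\alpha_k}.
\]
Put $t=\pr{p}{\alpha_k}$. Then $n-(1-t)\alpha_k\in N$ by Lemma \ref{slide}, and $p-t\alpha_k\in\kappa Z$. The sum of these two points is $y-\alpha_k$. \qed

\subsection{Proof of Lemma \ref{local}}\label{ss:local}
Let $J=\{j:\pr{p}{\alpha_j}=0\}$. Recall that $0\le c\le d$, that $c[i]=d[i]$ for $i\notin J$, and that $\pr{c}{\alpha_i}=1-\pr{p}{\alpha_i}$. By \eqref{cartan},
\begin{equation}\label{positive}
\pr{p}{\alpha_i}<1\quad\Longrightarrow\quad c[i]>0\quad\Longrightarrow\quad d[i]\ge1 .
\end{equation}

Call $j\in J$ \emph{exceptional} if $c[j]<1$, and call the roots $\pm\alpha_j$ exceptional in that case. For such a $j$ we have $\sum_{i\sim j}a_{ij}c[i]=2c[j]-1<1$. No neighbor $i$ of $j$ lies in $J$, since the inequalities $2c[i]\ge1+c[j]$ and $2c[j]\ge1+c[i]$ would give $c[j]\ge1$. So $c[i]=d[i]$ is an integer less than $1$, that is,
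\begin{equation}\label{exceptional}
c[i]=d[i]=0\quad\text{whenever $i\sim j$ and $j$ is exceptional.}
\end{equation}
The slacks of $y$ at $\omega_j$ and $\omega_j'$ are integers, and by \eqref{opposite} both are at least $c[j]>0$. Lemma \ref{slide} now gives $y\pm\alpha_j\in P$. This settles the exceptional roots.

For every other $d$-irreducible root $\gamma$ we prove that $p+\gamma\in Z$, which suffices. We use descending induction on the height $\sum_i\gamma[i]$.

We first check that $\gamma\le c$. If $\gamma=\alpha_j$ with $j\in J$, this holds because $j$ is not exceptional. In all other cases $\pr{\gamma}{\alpha_j}\le1$ for each $j\in J$. Indeed, if this failed, then $\alpha_j,\gamma-\alpha_j$ would be an acute pair of roots, both $\le d$ by \eqref{positive}. So Lemma \ref{max} applies to $c-\gamma$ and $J$, and gives $\gamma\le c$.

Thus $p+\gamma\le\rho$, and we are done if $p+\gamma$ is dominant. If it is not, choose $i$ with $\pr{p+\gamma}{\alpha_i}<0$, and put $\gamma'=s_i\gamma$. Since $\pr{\gamma}{\alpha_i}<0$, the root $\gamma'$ is higher than $\gamma$. There are two cases.

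Suppose that $\gamma=-\alpha_i$. If $\pr{p}{\alpha_i}\ge1$, then $p+\gamma\in Z$ by \eqref{string}. So we may assume that $\pr{p}{\alpha_i}<1$, and then $\gamma'=\alpha_i\le d$ by \eqref{positive}.

Suppose that $\gamma\ne-\alpha_i$, so that $\gamma+\alpha_i$ is a root. From $c-\gamma\ge0$ and $\pr{c-\gamma}{\alpha_i}>1$ we get $c[i]>\gamma[i]$, and hence $\gamma+\alpha_i\le d$. If $\pr{\gamma}{\alpha_i}\le-2$, then $\gamma+\alpha_i,-\alpha_i$ is an acute pair of roots $\le d$, which is impossible. So $\pr{\gamma}{\alpha_i}=-1$. Again $\pr{p}{\alpha_i}<1$ and $\gamma'=\gamma+\alpha_i\le d$.

In both cases $p+\gamma$ lies on the segment from $p+\gamma'$ to
\[
s_i(p+\gamma')=p+\gamma-\pr{p}{\alpha_i}\alpha_i .
\]
It is therefore enough to see that the induction hypothesis applies to $\gamma'$.

By \eqref{positive} and \eqref{exceptional}, $i$ has no exceptional neighbor. So $s_i$ permutes the exceptional roots, and $\gamma'$ is not exceptional. Suppose that $\gamma'$ were the sum of an acute pair $\gamma_1,\gamma_2\le d$. Then $\gamma$ is long and $\gamma_1,\gamma_2$ are short. Since $\gamma=-\alpha_i$ or $\pr{\gamma}{\alpha_i}=-1$, the root $\alpha_i$ is long too. The two numbers $\pr{\gamma_a}{\alpha_i}$ therefore lie in $\{-1,0,1\}$. Their sum is positive, so neither is negative. Hence $s_i\gamma_a\le\gamma_a\le d$, and $\gamma=s_i\gamma_1+s_i\gamma_2$ contradicts the $d$-irreducibility of $\gamma$. Thus $\gamma'$ is $d$-irreducible. \qed

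\subsection{Proof of Lemma \ref{margin}}\label{ss:margin}
We need two facts about root systems. The second is the only step that goes through the classification case by case.

\begin{claim}\label{long}
If the support of a long positive root $\gamma$ contains a short simple root, then $\gamma$ is the sum of an acute pair of positive roots.
\end{claim}

\begin{proof}
Use induction on the height, and choose $i$ with $\pr{\gamma}{\alpha_i}>0$. Note that $\gamma$ is not simple. If $\alpha_i$ is short, then $\pr{\gamma}{\alpha_i}\ge2$, and we take the pair $\alpha_i,\gamma-\alpha_i$. If $\alpha_i$ is long, then $s_i\gamma$ is a lower root satisfying the hypothesis, so it is the sum of an acute pair of positive roots. These are short, so they differ from $\alpha_i$, and their images under $s_i$ are again positive.
\end{proof}

\begin{claim}\label{table}
In an irreducible root system, let $\varpi$ be zero, a dominant minuscule weight, or the dominant short root. Then $\varpi[j]<1+\frac14\rho[j]$ for all $j$.
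\end{claim}

\begin{proof}
Only coefficients $\varpi[j]>1$ need attention. We take the data and the numbering from \cite[Plates I--IX]{Bou}.

In type $A_{m-1}$, all coefficients of roots are at most $1$. Put $a=j(m-j)\le m^2/4$. Then $\rho[j]=a/2$, and minuscule weights have $\varpi[j]\le a/m$. The difference $a/m-a/8$ is nonpositive for $m\ge8$, and is at most $m(8-m)/32\le\frac12$ for $m<8$.

In types $B_n$, $C_n$ $(n\ge3)$ and $D_n$ $(n\ge4)$, the vector $e_1$ has coefficients at most $1$. The root $e_1+e_2$ of $C_n$ or $D_n$ has coefficients at most $2$, and $\rho[j]\ge5$ wherever the coefficient is $2$. This leaves the spin weights. In type $B_n$, and in type $D_n$ for $j\le n-2$, they have $\varpi[j]=j/2$, while $\rho[j]\ge j^2/2$; and $j/2<1+j^2/8$. In type $D_n$ for $j\ge n-1$, they have $\varpi[j]\le n/4$, while $\rho[j]=n(n-1)/4$; and $n/4<1+n(n-1)/16$.

For $G_2$, $F_4$ and $E_6$ the coefficients are as follows.
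\[
\begin{array}{c|c|c}
 &\text{dominant short root}&\rho\\ \hline
G_2&(2,1)&(5,3)\\
F_4&(1,2,3,2)&(8,15,21,11)\\
E_6&(1,2,2,3,2,1)&(8,11,15,21,15,8)
\end{array}
\]
Of these only $E_6$ has minuscule weights, and their coefficients are at most $2$. In $E_7$ we always have $\varpi[j]\le4$ and $\rho[j]\ge27/2$. In $E_8$ we have $\varpi[j]\le6$ and $\rho[j]\ge29$.
\end{proof}

Now let $\gamma$ be as in the lemma, with support $S\subseteq I$. For $M\subseteq I$, write $\Phi(M)$ for the root system with simple roots $\alpha_i$, $i\in M$, and $\rho_M$ for half the sum of its positive roots. By Claim \ref{long}, $\gamma$ is a short root of the irreducible system $\Phi(S)$. We must prove that $\gamma[j]\le d[j]$ for $j\in S\setminus K$.

Let $M$ be the connected component of $S\setminus K$ that contains $j$, and let $\gamma_M$ be the orthogonal projection of $\gamma$ to the span of $\Phi(M)$. Either $M=S$ and $\gamma_M=\gamma$, or else $\pr{\gamma_M}{\beta}=\pr{\gamma}{\beta}\in\{-1,0,1\}$ for all $\beta\in\Phi(M)$. So the dominant conjugate $\varpi$ of $\gamma_M$, under the Weyl group of $\Phi(M)$, is one of the weights in Claim \ref{table}. Since $\gamma_M\le\varpi$,
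\[
\gamma_M[j]<1+\tfrac14\rho_M[j].
\]

Consider $z=b-\gamma+\gamma_M-\frac14\rho_M$. By Lemma \ref{datalem}(iii), $\pr{z}{\alpha_i}=0$ for $i\in M$. If $i\notin M$ has a neighbor in $M$, then $i\in K$ or $i\notin S$. In the first case $z[i]=d[i]-\gamma[i]\ge0$, and in the second $z[i]=b[i]\ge0$. Lemma \ref{max} gives $z[j]\ge0$. Hence
\[
\gamma[j]\le b[j]+\gamma_M[j]-\tfrac14\rho_M[j]<d[j]+1 .
\]
As $\gamma[j]$ and $d[j]$ are integers, $\gamma[j]\le d[j]$. \qed

\end{document}
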